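# On the additive energy of convex sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equation $b_{i_1}+b_{i_2}=b_{i_3}+b_{i_4}$ has $O(N^{12/5})$ solutions for every strictly convex sequence $\{b_i\}_{i=1}^N$. The proof is elementary. It passes to solutions whose indices nearly satisfy the same equation, and counts these by a variant of Jarník's argument for lattice points on convex curves. Together with a recent theorem of Cushman, Demeter and Wu, it gives the exponent $91/38+\epsilon$. The best exponent in the literature was $123/50+\epsilon$. We also prove that there are at least $N^{18/11-\epsilon}$ distinct sums $b_i+b_j$, and extend the first bound to convex images of sets with small doubling.

## Section 1: Introduction and statement of results

Let $b_1<b_2<\dots<b_N$ be a strictly convex sequence of real numbers, meaning that the gaps $g_i=b_{i+1}-b_i$ are strictly increasing. Denote by $\mathfrak N_d$ the number of solutions of
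$$b_{i_1}+\dots+b_{i_d}=b_{i_{d+1}}+\dots+b_{i_{2d}}.\tag{1.1}$$
We write $a\lesssim b$ if $a\le Cb$, and $a\lessapprox b$ if $a\le C_\epsilon N^\epsilon b$ for every $\epsilon>0$. The constants never depend on the sequence.

Iosevich, Rudnev and Ten ([IRT03]) proved that $\mathfrak N_d\lesssim N^{2d-2+2^{-d+1}}$ and conjectured that
$$\mathfrak N_d\lessapprox N^{2d-2}.\tag{1.2}$$
The squares show that this exponent cannot be lowered. For $d\ge3$ the conjecture now follows from a theorem of Cushman, Demeter and Wu ([CDW26], Theorem 6 below).

There remains the case $d=2$, in which $\mathfrak N_2$ is the additive energy. Konyagin ([Ko00]) and Garaev ([Ga00]) obtained the exponent $5/2$. Shkredov ([Sh13]) lowered it to $32/13$, and Bloom ([Bl25]) to $123/50=2.46$.

This case of (1.2) would imply the conjecture of Erdős (see [He86]) that the number of distinct sums $b_i+b_j$ is $\gtrapprox N^2$. The exponents obtained for that problem include $3/2$ ([ENR99]), $14/9$ ([SS11]), $30/19$ ([RS22]), $46/29$ ([Cu25]) and, most recently, $8/5$ ([CDW26]).

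We do not prove either conjecture, but we improve both records. The main step is to make use of the quantity $i_1+i_2-i_3-i_4$. The problem can be reduced to solutions for which this quantity takes few values. Once it is fixed, the solutions satisfy monotonicity properties strong enough to replace the convexity in Jarník's theorem ([Ja26]).

### Statement of results

Let $\mathcal B=\{b_1,\dots,b_N\}$ and $\mathcal C_2=\mathcal B+\mathcal B$, with $N$ large. Define the weights
$$\nu(c)=|\{(i,j):b_i+b_j=c\}|,\qquad r(x)=|\{(i,j):b_j-b_i=x\}|.$$
Then $\sum\nu=\sum r=N^2$ and $\sum\nu^2=\sum r^2=\mathfrak N_2$.

**Theorem 1.** *For every strictly convex sequence and every $s\ge1$,*
$$|\{c:\nu(c)\ge s\}|+|\{x:r(x)\ge s\}|\;\lesssim\;N^{5/2}s^{-9/4},\tag{1.3}$$
$$\mathfrak N_2\;\lesssim\;N^{12/5}.\tag{1.4}$$
*Moreover,*
$$\mathfrak N_2\;\lessapprox\;N^{91/38},\tag{1.5}$$
$$|\mathcal C_2|\;\gtrapprox\;N^{18/11}.\tag{1.6}$$

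*Remark.* Numerically, $91/38=2.3947\ldots$ and $18/11=1.6363\ldots$. The estimate (1.3) improves the Szemerédi–Trotter bound $N^3s^{-3}$ of [IRT03, Lemma 5] whenever $s<N^{2/3}$. Only (1.5) depends on [CDW26]. We do not improve the bound $|\mathcal B-\mathcal B|\gtrapprox N^{5/3}$ proved there.

The theorem of Andrews ([An63]) shows that $b_{i_1}+\dots+b_{i_4}=c$ has $O(N^{12/5})$ solutions. It does not apply to (1.1), whose hypersurface is not convex. By Cauchy–Schwarz, (1.5) improves on it for this equation as well.

The proof of (1.4) needs only small doubling of the index set, in the sense of Freiman's theorem.

**Theorem 2.** *Let $X\subset\mathbb R$ satisfy $|X|=N$ and $|X+X|\le MN$. Let $f$ be strictly convex and increasing on an interval containing $X$. Then the equation $f(x_1)+f(x_2)=f(x_3)+f(x_4)$ has $\lesssim M^CN^{12/5}$ solutions in $X$, where $C$ is an absolute constant.*

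With $f=\exp$, this bounds the additive energy of a set of positive reals with small product set. Compare the exponent $49/20$ of [MRSS19].

Theorem 1 also applies to trigonometric polynomials, and to the separated sums that were studied in [IRT03] through the Falconer distance problem.

**Corollary 3.**

(a) *If the $b_j$ are integers and $f_N(\theta)=\sum_je^{2\pi ib_j\theta}$, then $\|f_N\|_4\lesssim N^{3/5}$ and $\|f_N\|_1\gtrsim N^{3/10}$ on $[0,1]$.*

(b) *If $g_1\ge1$ and $g_{i+1}-g_i\ge1$ for all $i$, then $|b_{i_1}+b_{i_2}-b_{i_3}-b_{i_4}|\le1$ has $\lessapprox N^{91/38}$ solutions, and $\mathcal C_2$ has a $1$-separated subset of size $\gtrapprox N^{18/11}$.*

Part (a) follows from (1.4) and Hölder's inequality. For (b), apply Theorem 1 to the strictly convex sequence $\lfloor4b_i\rfloor$. By Cauchy–Schwarz, adding a constant to one side of (1.1) cannot increase the number of solutions.

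## Section 2: Chains and moment estimates

Call a finite planar set a *chain* if it can be ordered so that both coordinates are strictly monotone. The pairs $(i,j)$ representing a given sum, or a given difference, form a chain. The following observation underlies the elementary proofs of the exponent $5/2$; see [Ga00] and [BHR22].

**Lemma 4.** *Cut a rectangle into a $q\times q$ grid of cells. A chain in the rectangle meets fewer than $2q$ cells. If it has $w\ge4q$ points, then at least $w^2/(8q)$ unordered pairs of its points lie in a common cell.*

**Proof.** The first claim is clear from monotonicity. If the cell $Q$ contains $n_Q$ points, then $\sum n_Q(n_Q-1)\ge w^2/(2q)-w\ge w^2/(4q)$. ∎

Given an integer $1\le q\le N$, put $H=N/q$ and cut $(0,N]$ into $q$ half-open *blocks* of length $H$. Unless stated otherwise, a cell is a product of two blocks. Let $n_Q(x)$ be the number of $(i,j)$ in the cell $Q$ with $b_j-b_i=x$. The next lemma is a local form of the familiar third moment bound.

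**Lemma 5.** *We have*
$$\sum_x\ \sum_{Q:\,n_Q(x)\ge2}n_Q(x)^3\lesssim NH^2\log N.$$
*In particular, $\sum_xr(x)^3\lesssim N^3\log N$.*

**Proof.** Suppose that $2\le s\le n_Q(x)<2s$. Consecutive representations of $x$ in $Q$ differ by steps $(h,h')$, and the sum of $h+h'$ over all steps is at most $2H$. So at least $s/4$ steps have $h,h'\le8H/s$.

A step from $(i,j)$ satisfies $b_{i+h}-b_i=b_{j+h'}-b_j$. By convexity, $(i,h,h')$ determines $j$, and hence $x$ and $Q$. There are therefore $\lesssim NH^2s^{-3}$ such pairs $(x,Q)$. Sum over dyadic $s$, and take $q=1$ for the last claim. ∎

**Theorem 6** ([CDW26, Theorem 1.1]). *Let $\Gamma$ be a set of $N$ points on the graph of a strictly convex function. The equation $p_1+p_2+p_3=p_4+p_5+p_6$ has $\lessapprox N^3$ solutions in $\Gamma$, uniformly in the function.*

Apply this to the points $(i,b_i)$. Since $i_1+i_2+i_3$ takes at most $3N$ values, Cauchy–Schwarz gives
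$$\sum_{x,y}r(x)r(y)r(x-y)=\mathfrak N_3\lessapprox N^4.\tag{2.1}$$

For the sumset we need a variant of (2.1) in which one difference is short. For $H\ge1$ define
$$r_H(x)=|\{(i,h):1\le h\le H,\ b_{i+h}-b_i=x\}|,\qquad \omega(x)=\sum_c\nu(c)\nu(c+x).$$
If $(i,h)$ and $(i',h')$ are counted by $r_H(x)$ and $i<i'$, then $h>h'$ by convexity. So these pairs form a chain, and
$$r_H(x)\le H,\qquad\sum_xr_H(x)\le NH.\tag{2.2}$$

**Lemma 7.** *Suppose that the $b_i$ are integers and $g_{N-1}<2g_1$. For $1\le H\le N$,*
$$\sum_xr_H(x)\omega(x)\lesssim N^3H\log N+N\mathfrak N_2.$$

The proof is in the Appendix.

## Section 3: Proof of Theorem 1

Call $(i_1,i_2,i_3,i_4)$ a *nested solution* if
$$i_1<i_2\le i_3<i_4,\qquad b_{i_1}+b_{i_4}=b_{i_2}+b_{i_3}.$$
Its *defect* is $i_2+i_3-i_1-i_4$. All four estimates rest on the following lemma, which is proved in the next section.

**Lemma 8.** *Fix $\eta$, and let $H,K\ge1$. There are at most $4N(HK)^{1/3}$ nested solutions of defect $\eta$ with $i_2-i_1\le H$ and $i_3-i_1\le K$.*

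We use it through a bound for popular short differences.

**Lemma 9.** *For $1\le H\le N$ and $T\ge1$,*
$$\sum_{x:\,r_H(x)\ge T}r_H(x)^2\lesssim NH\Big(\frac{NH}T\Big)^{1/3}.\tag{3.1}$$
*Consequently,*
$$\sum_xr_H(x)^2\lesssim(NH)^{5/4}.\tag{3.2}$$

**Proof.** By (2.2) we may assume that $4\le T\le H$. Put $q=\lfloor T/4\rfloor$, and cut the rectangle $(0,N]\times(0,H]$ of pairs $(i,h)$ into $q\times q$ equal cells.

If $r_H(x)\ge T$, Lemma 4 provides at least $r_H(x)^2/(8q)$ pairs $(i,h),(i',h')$ with
$$b_{i+h}-b_i=b_{i'+h'}-b_{i'}=x,\qquad 0<i'-i<N/q,\qquad 0<h-h'<H/q.$$
Set $i_1=i$ and $i_4=i'+h'$, and let $i_2\le i_3$ be the numbers $i+h$ and $i'$ in increasing order. This is a nested solution of defect $h-h'$.

There are two possible orders and at most $H/q$ possible defects. Depending on the order, Lemma 8 applies with the bounds $(H,N/q)$ or $(N/q,H)$. Hence the left side of (3.1) is at most
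$$8q\cdot2\cdot\frac Hq\cdot4N\Big(\frac{NH}q\Big)^{1/3}.$$
This proves (3.1). The terms with $r_H(x)<T$ contribute at most $TNH$, and the choice $T=(NH)^{1/4}$ gives (3.2). ∎

### The estimates (1.3) and (1.4)

Let $w$ be either $\nu$ or $r$, and let $4\le s\le N$. Put $q=\lfloor s/4\rfloor$ and $H=N/q$.

Two distinct representations $(i,j),(i',j')$ of the same number satisfy $|b_{i'}-b_i|=|b_{j'}-b_j|$. If they lie in a common cell, then both index differences are less than $H$. The two pairs $\{i,i'\}$ and $\{j,j'\}$ determine the two representations. Thus Lemma 4 and (3.2) give
$$\sum_{x:\,w(x)\ge s}w(x)^2\le8q\sum_xr_H(x)^2\lesssim N^{5/2}s^{-1/4}.\tag{3.3}$$
The resulting bound holds for all $s\ge1$: the sum is empty for $s>N$, and the terms with $w<4$ contribute at most $4N^2$.

Dividing by $s^2$ proves (1.3). Also $\mathfrak N_2\lesssim sN^2+N^{5/2}s^{-1/4}$, and the choice $s=N^{2/5}$ proves (1.4).

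### The estimate (1.5)

We combine (3.3) and (2.1) by Shkredov's operator method ([Sh13]). Write $E=\mathfrak N_2$. Choose a dyadic $t$ such that $P=\{x:t\le r(x)<2t\}$ satisfies $\sum_{x\in P}r(x)^2\gtrapprox E$. By (3.3),
$$t\lessapprox N^{10}E^{-4}.\tag{3.4}$$

Call $i$ and $j$ adjacent if $b_i-b_j\in P$. There are $\gtrapprox E/t$ adjacent ordered pairs. So there is a set $I$ of indices, all with degree in some range $[\Delta,2\Delta)$, such that
$$\Delta|I|\gtrapprox E/t,\qquad\text{and hence}\qquad\Delta\gtrapprox\frac E{tN}.\tag{3.5}$$

The form $\langle u,v\rangle=\sum_{j,k}r(b_j-b_k)u_jv_k$ is positive semidefinite, because $r(b_j-b_k)=\sum_x1_{\mathcal B}(b_j+x)1_{\mathcal B}(b_k+x)$. Let $u^{(i)}$ be the indicator of the neighbours of $i$ in $I$, and let $u=\sum_iu^{(i)}$. Then $\langle\mathbf 1,\mathbf 1\rangle=E$ and $\langle\mathbf 1,u\rangle\ge t\Delta^2|I|\gtrapprox\Delta E$. Two applications of Cauchy–Schwarz give
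$$\Sigma:=\sum_i\langle u^{(i)},u^{(i)}\rangle\ge\frac{\langle u,u\rangle}N\ge\frac{\langle\mathbf 1,u\rangle^2}{NE}\gtrapprox\frac{\Delta^2E}N.\tag{3.6}$$

Now $\Sigma$ is the sum of $r(b_j-b_k)$ over triples $(i,j,k)$ with $j,k\in I$ both adjacent to $i$. Each pair $(j,k)$ occurs at most $2\Delta$ times. By (3.3), the terms with $r(b_j-b_k)>U$ contribute $\lesssim\Delta N^{5/2}U^{-1/4}$. In view of (3.6), they make up at most half of $\Sigma$ for some $U$ with
$$1\le U\lessapprox\Big(\frac{N^{7/2}}{\Delta E}\Big)^4.$$

Let $C(x,y)$ be the number of $i$ with $b_i+x,\,b_i+y\in\mathcal B$, so that $\sum C^2=\sum r^3$. The remaining terms contribute at most
$$\sum_{\substack{x,y\in P\\ r(x-y)\le U}}C(x,y)\,r(x-y)\le\Big(\sum r^3\Big)^{1/2}\Big(\frac U{t^2}\,\mathfrak N_3\Big)^{1/2}\lessapprox\frac{N^{7/2}U^{1/2}}t,$$
by Lemma 5 and (2.1). Comparing with (3.6), we obtain $\Delta^4E^3\lessapprox N^{23/2}/t$. By (3.5) this gives $E^7\lessapprox N^{31/2}t^3$. Then (3.4) gives $E^{19}\lessapprox N^{91/2}$, which is (1.5).

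### The estimate (1.6)

We first reduce to the setting of Lemma 7. Translate so that $b_1=0$. Then $0<b_i\le Ng_{i-1}$ for $i\ge2$. Divide these terms into runs according to the integer $m$ with $2^m\le g_{i-1}<2^{m+1}$. Keep the runs with $m$ in one residue class modulo $\lceil\log_2N\rceil+3$, chosen so that $N'\gtrapprox N$ terms are kept.

If $b_i$ is kept and $b_j$ lies in an earlier kept run, then $0<b_j<g_{i-1}$. So $b_i$ is the largest term below $b_i+b_j$, and all such sums are distinct. Hence either $|\mathcal C_2|\ge N'^2/4$, or one run has at least $N'/2$ terms. Passing to that run, we may assume that
$$0<g_1<\dots<g_{N-1}<2g_1.$$
These inequalities, together with all the relations $b_i+b_j=b_k+b_l$ that hold, form a homogeneous linear system with rational coefficients. It has an integer solution, whose sumset is no larger. So we may also assume that the $b_i$ are integers.

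Put $\kappa=N^2/|\mathcal C_2|$, and call a sum $c$ *popular* if $\nu(c)\ge\kappa/16$. At most $N^2/16$ pairs have an unpopular sum. Call $i$ *good* if $b_i+b_k$ is unpopular for at most $N/4$ values of $k$. At least $3N/4$ indices are good.

For an integer $q$ with $H=N/q\ge N^{2/5}$, let $\rho_q(x)$ count the pairs $i<j$ of good indices in a common block with $b_j-b_i=x$. Thus $\rho_q\le r_H$. We claim that
$$\sum_x\rho_q(x)^{3/2}\lessapprox\frac{N^{3/2}H}\kappa.\tag{3.7}$$
The proof is a localized form of the triple count in [RS22] and [CDW26].

Fix $x$. There are at least $\rho_q(x)N/2$ triples $(i,j,k)$ such that $(i,j)$ is counted by $\rho_q(x)$ and both $c=b_i+b_k$ and $c+x=b_j+b_k$ are popular. The number of possible values of $c$ is at most $256\,\omega(x)/\kappa^2$. Let $m(x)$ be the number of ordered pairs of such triples with the same $c$. By Cauchy–Schwarz, $\rho_q(x)^2N^2\lesssim\omega(x)m(x)/\kappa^2$. Therefore
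$$\sum_x\rho_q(x)^{3/2}\lesssim\frac1{N\kappa}\Big(\sum_xr_H(x)\omega(x)\Big)^{1/2}\Big(\sum_xm(x)\Big)^{1/2}.$$
The first sum on the right is $\lessapprox N^3H$, by Lemma 7 and (1.4).

For the second, two triples counted by $m(x)$ satisfy $b_{i'}-b_i=b_{j'}-b_j=b_k-b_{k'}=y$ for some $y$. Here $(i,i')$ and $(j,j')$ are distinct points of one cell. For each $y$, fewer than $2q$ cells contain a representation of $y$. So Hölder's inequality and Lemma 5 give
$$\sum_xm(x)\le\sum_yr(y)\sum_{Q:\,n_Q(y)\ge2}n_Q(y)^2\lessapprox N\,\big(q^{1/2}NH^2\big)^{2/3}=N^2H.$$
This proves (3.7).

Let $r'(x)$ count the representations of $x$ as a difference using good indices only. By Cauchy–Schwarz, $\sum r'^2\gtrsim N^2\kappa$. Put $T=N^{5/11}$. By (3.7) with $q=1$, the terms with $r'(x)\le T$ contribute $\lessapprox T^{1/2}N^{5/2}/\kappa$.

For the other terms take $q=\lfloor T/4\rfloor$, so that $H$ is comparable to $N^{6/11}$. By Lemma 4, as in (3.3), they contribute at most $8q\sum\rho_q^2$. We use (3.7) where $\rho_q\le T$, and (3.1) where $\rho_q>T$:
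$$q\sum_x\rho_q(x)^2\lessapprox\frac{T^{1/2}N^{5/2}}\kappa+N^2\Big(\frac NT\Big)^{2/3}.$$
Altogether $\kappa\lessapprox N^{8/11}/\kappa+N^{4/11}$. Hence $\kappa\lessapprox N^{4/11}$, which is (1.6). This completes the proof of Theorem 1.

## Section 4: Proof of Lemma 8

Let $\mathcal Z\subset\mathbb Z^4$ be the set of solutions to be counted. Jarník's argument for a convex curve uses the fact that the steps between consecutive lattice points are distinct. A section of $\mathcal Z$ with $i_1$ fixed need not lie on a convex curve, and it may repeat a step many times. We show instead that no such step can be repeated along a section with $i_3$ fixed.

For $i\ne j$ let $\sigma(i,j)=(b_j-b_i)/(j-i)$. Let $\sigma(i,i)$ be any number strictly between $g_{i-1}$ and $g_i$, with $g_0=-\infty$ and $g_N=+\infty$. By convexity, $\sigma$ is strictly increasing in each variable.

Take distinct $z=(i_1,\dots,i_4)$ and $z'=(i_1',\dots,i_4')$ in $\mathcal Z$. Put $v=z'-z$ and $\sigma_k=\sigma(i_k,i_k')$. Both solutions are nested, so
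$$\sigma_1<\sigma_2\le\sigma_3<\sigma_4.$$
Equality in the middle requires $i_2=i_3$ and $i_2'=i_3'$, and hence $v_2=v_3$. Subtracting the equations for the defects, and those for the $b$'s, gives
$$v_1+v_4=v_2+v_3,\qquad\sigma_1v_1+\sigma_4v_4=\sigma_2v_2+\sigma_3v_3.\tag{4.1}$$

We draw three conclusions. The first two are forms of the interlacing lemma of [CDW26].

**(i)** *If $v_1=0$, then $\pm v=(0,-\alpha,\beta,\beta-\alpha)$ with $0<\alpha<\beta$.*

Indeed, (4.1) gives $(\sigma_4-\sigma_2)v_2+(\sigma_4-\sigma_3)v_3=0$. Since $v\ne0$, the numbers $v_2$ and $v_3$ are nonzero and have opposite signs. Thus $\sigma_2<\sigma_3$, and so $|v_2|<|v_3|$.

**(ii)** *If $v_3=0$, then $v_2$ and $v_4$ are nonzero and have the same sign.*

Indeed, (4.1) gives $(\sigma_4-\sigma_1)v_4=(\sigma_2-\sigma_1)v_2$, and $v_2=v_4=0$ would force $v=0$.

**(iii)** *Fix $a=(0,-\alpha,\beta,\beta-\alpha)$ with $0<\alpha<\beta$. There are at most $N$ points $z\in\mathcal Z$ with $z+a\in\mathcal Z$.*

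Subtracting the equations for $z$ and $z+a$ gives
$$\big(b_{i_2}-b_{i_2-\alpha}\big)+\big(b_{i_4+\beta-\alpha}-b_{i_4}\big)=b_{i_3+\beta}-b_{i_3}.\tag{4.2}$$
The first bracket is strictly increasing in $i_2$, and the second is strictly increasing in $i_4$. Suppose two distinct such points had the same $i_3$. By (ii), one of them would have both the larger $i_2$ and the larger $i_4$, so (4.2) could not hold for both. Hence $i_3$ determines $z$, which proves (iii).

Now fix $i_1$, and list the corresponding points of $\mathcal Z$ by increasing $i_3$. By (i), consecutive points differ by steps $(0,-\alpha,\beta,\beta-\alpha)$. The $\alpha$'s sum to at most $H$ and the $\beta$'s to at most $K$.

Put $T=(HK)^{1/3}$. For each $i_1$, at most $2T$ steps have $\alpha>H/T$ or $\beta>K/T$. Every other step is one of at most $HK/T^2=T$ vectors. By (iii), each of these vectors occurs at most $N$ times in all the lists together. Finally, there are at most $N$ lists, each with one last point. Hence
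$$|\mathcal Z|\le2TN+TN+N\le4TN.\qquad∎$$

## Section 5: Small doubling and convex functions

We prove Theorem 2. In this section the implied constants may contain a fixed power of $M$. The Plünnecke–Ruzsa inequality ([TV06]) gives $|3X-2X|\le M^5N$. Put $D=2X-2X$.

Let $S(u)$ be the largest size of a $u$-separated subset of $X$. This function is non-increasing and satisfies $S(u)\le2S(2u)$. So we can choose $\delta\le\Lambda$ with $S(\delta)$ comparable to $N^{4/5}$ and $S(\Lambda)$ comparable to $N^{2/5}$. Put $Y=(X-X)\cap[0,\Lambda]$. Three facts replace the integrality of the indices.

**(a)** *$X$ meets $\lesssim N^{2/5}$ intervals of the grid of mesh $\Lambda$.*

One point from every second occupied interval gives a $\Lambda$-separated set.

**(b)** *$|D\cap[-2\delta,2\delta]|\lesssim N^{1/5}$ and $|D\cap[-2\Lambda,2\Lambda]|\lesssim N^{3/5}$.*

The set $X$ has a $5u$-separated subset of size at least $S(u)/5$. The translates of $D\cap[-2u,2u]$ by its points are disjoint subsets of $3X-2X$.

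**(c)** *$Y$ meets $\lesssim N^{2/5}$ intervals of the grid of mesh $\delta$.*

Some interval of this grid contains $\gtrsim N^{1/5}$ points of $X$, so $(X-X)\cap[0,\delta)$ has $\gtrsim N^{1/5}$ elements. Translate this set by one point of $Y$ from every second occupied interval. The translates are disjoint subsets of $D\cap[0,2\Lambda]$, and (b) applies.

By (a), the chain of representations of a difference $f(x')-f(x)$ meets $\lesssim N^{2/5}$ cells of size $\Lambda\times\Lambda$. By Cauchy–Schwarz, the number of solutions in the theorem is $\lesssim N^{2/5}(N^2+R)$. Here $R$ counts the solutions of
$$f(x+h)-f(x)=f(x'+h')-f(x'),\qquad 0<h,h'<\Lambda,$$
with all four arguments in $X$.

By (b), there are $\lesssim N^{8/5}$ pairs $(x,h)$. Those giving the same value form a chain in $X\times Y$. By (a) and (c), this chain meets $\lesssim N^{2/5}$ cells of size $\Lambda\times\delta$. As in Lemma 9,
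$$R\lesssim N^{2/5}\Big(N^{8/5}+\sum_{\eta\in D\cap(0,\delta)}|\mathcal Z_\eta|\Big),$$
where $\mathcal Z_\eta$ is the set of nested solutions $x_1<x_2\le x_3<x_4$ of defect $\eta$ with $x_2-x_1,\,x_3-x_1\in Y$.

Statements (i)–(iii) of Section 4 hold for $\mathcal Z_\eta$ with the same proofs, using the chord slopes of $f$. For each $x_1$, by (c), there are $\lesssim N^{2/5}$ steps with $\alpha\ge\delta$ or $\beta\ge\delta$. By (b), the other steps involve $\lesssim N^{2/5}$ vectors, and each occurs at most $N$ times in all. Hence $|\mathcal Z_\eta|\lesssim N^{7/5}$.

There are $\lesssim N^{1/5}$ defects by (b). So $R\lesssim N^2$, and Theorem 2 follows. ∎

## Appendix: Proof of Lemma 7

The argument is a one-dimensional stopping-time version of the high–low method of [GMW24]. Write $g=g_1$ and $e(\theta)=e^{2\pi i\theta}$, and let $f_N$ be as in Corollary 3. For $h$ a power of two and $L=gh$, define
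$$G_h(\theta)=\frac1L\sum_{y\in\mathbb Z}\Big|\sum_{y<b_j\le y+L}e(b_j\theta)\Big|^2=\sum_x\Big(1-\frac{|x|}L\Big)_+r(x)e(x\theta).$$
This is the convolution of $|f_N|^2$ with the Fejér kernel of order $L$. We have $G_1=N$. Since $b_N-b_1<2gN$, Cauchy–Schwarz applied to the first formula gives
$$G_{2h}\le2G_h,\qquad|f_N|^2\le(2N/h+2)\,G_h.\tag{A.1}$$

Choose a power of two $h_0\in[4H,8H)$. The function $r_H$ is supported in $(0,gh_0/2]$, so
$$\sum_xr_H(x)\omega(x)\le2\int_0^1G_{h_0}|f_N|^4\,d\theta.$$
The set where $G_{h_0}\le2N$ contributes $O(N\mathfrak N_2)$.

For $2\le h\le h_0$, let $U_h$ be the set of $\theta$ for which $h$ is the first power of two with $G_h(\theta)>2N$. These sets cover the rest of $[0,1]$. By (A.1), on $U_h$ we have
$$G_h\le4N,\qquad G_{h_0}\le4Nh_0/h,\qquad|f_N|^2\lesssim N^2/h.\tag{A.2}$$

Take a maximal subset $\{\theta_1,\dots,\theta_m\}$ of $U_h$ that is $1/(2L)$-separated modulo $1$. The large sieve inequality ([Mo78]) and (2.2) give
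$$mN^2\le\sum_{k=1}^m|G_h(\theta_k)-N|^2\lesssim L\sum_{0<|x|<L}r(x)^2\lesssim LNh^2.$$
Here we used that $r(x)=r_h(x)$ for $0<x<gh$.

The Fejér kernel is nonnegative, and it is $\gtrsim L$ on $|\theta|\le1/(2L)$. So the integral of $|f_N|^2$ over $|\theta-\theta_k|\le1/(2L)$ is $\lesssim G_h(\theta_k)/L\lesssim N/L$. These arcs cover $U_h$, whence
$$\int_{U_h}|f_N|^2\,d\theta\lesssim\frac{mN}L\lesssim h^2.$$
Together with (A.2), this gives $\int_{U_h}G_{h_0}|f_N|^4\,d\theta\lesssim N^3H$. Summing over the $O(\log N)$ values of $h$ proves the lemma. ∎

## References

[An63] G. E. Andrews, *A lower bound for the volume of strictly convex bodies with many boundary lattice points*, Trans. Amer. Math. Soc. 106 (1963), 270–279.

[Bl25] T. F. Bloom, *Control and its applications in additive combinatorics*, arXiv:2501.09470 (2025).

[BHR22] P. J. Bradshaw, B. Hanson and M. Rudnev, *Higher convexity and iterated second moment estimates*, Electron. J. Combin. 29(3) (2022), P3.6.

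[Cu25] A. Cushman, *A note on the sum-product problem and the convex sumset problem*, arXiv:2512.13849 (2025).

[CDW26] A. Cushman, C. Demeter and S. Wu, *Near optimal three-fold additive energy bound for points on convex curves*, arXiv:2608.12316 (2026).

[ENR99] G. Elekes, M. Nathanson and I. Ruzsa, *Convexity and sumsets*, J. Number Theory 83, 194–201.

[Ga00] M. Z. Garaev, *On lower bounds for the $L_1$-norm of exponential sums*, Math. Notes 68 (2000).

[GMW24] L. Guth, D. Maldague and H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024).

[He86] N. Hegyvári, *On consecutive sums in sequences*, Acta Math. Hungar. 48 (1986).

[IRT03] A. Iosevich, M. Rudnev and V. Ten, *On combinatorial complexity of convex sequences*, preprint (2003).

[Ja26] V. Jarník, *Über die Gitterpunkte auf konvexen Kurven*, Math. Z. 24 (1926).

[Ko00] S. V. Konyagin, *An estimate of the $L_1$-norm of an exponential sum*, in: The Theory of Approximations of Functions and Operators, Ekaterinburg (2000).

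[Mo78] H. L. Montgomery, *The analytic principle of the large sieve*, Bull. Amer. Math. Soc. 84 (1978).

[MRSS19] B. Murphy, M. Rudnev, I. Shkredov and Yu. Shteinikov, *On the few products, many sums problem*, J. Théor. Nombres Bordeaux 31 (2019).

[RS22] M. Rudnev and S. Stevens, *An update on the sum-product problem*, Math. Proc. Cambridge Philos. Soc. 173 (2022).

[SS11] T. Schoen and I. D. Shkredov, *On sumsets of convex sets*, Combin. Probab. Comput. 20 (2011).

[Sh13] I. D. Shkredov, *Some new results on higher energies*, Trans. Moscow Math. Soc. 74 (2013).

[TV06] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press (2006).
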